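\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cP}{\mathcal P}

\title{Infinitely Many Cubic Obstacles for String Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{string graph} is the intersection graph of a set of curves in the plane. An \emph{obstacle} is a graph that is not a string graph but becomes one when any vertex is deleted or any edge is contracted. Kratochv\'il proved in 1991 that there are infinitely many obstacles. Chudnovsky, Eppstein, and Fischer left open whether infinitely many of them have maximum degree three.

We show that this is the case: for every odd $n\ge 7$, the generalized Heawood graph on $2n$ vertices is an obstacle. These graphs are cubic and have girth six, whereas the earlier infinite families have unbounded degree and girth at most four. A parity argument shows that they are not string graphs. To represent their proper induced minors, we contract groups of at most three vertices and embed the resulting graph with a constraint on its rotations. We also show that the girth of an obstacle is bounded by an absolute constant, whatever its maximum degree.
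\end{abstract}

\section{Introduction}

A \emph{string representation} of a graph $G$ assigns to each vertex a curve in the plane, called its \emph{string}, so that two strings intersect if and only if their vertices are adjacent. A graph with such a representation is a \emph{string graph}. An \emph{induced minor} of $G$ is a graph obtained from $G$ by deleting vertices and contracting edges, where loops and repeated edges are discarded. It is \emph{proper} if at least one operation is performed.

Every induced minor of a string graph is a string graph~\cite{KGK}. String graphs are therefore characterized by their \emph{obstacles}, that is, the non-string graphs whose proper induced minors are all string graphs. Obstacles play the role that $K_5$ and $K_{3,3}$ play for planarity. The classical non-string graphs are in fact obtained from these two graphs by subdividing every edge~\cite{EET,Sinden}.

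Kratochv\'il showed that the list of obstacles is infinite~\cite{Kra1} and that recognizing string graphs is NP-hard~\cite{Kra2}. Membership in NP was proved later by Schaefer, Sedgwick, and \v{S}tefankovi\v{c}~\cite{SSS}. Kratochv\'il's obstacles contain arbitrarily large cliques, so the list might still be finite for sparse graphs. Chudnovsky, Eppstein, and Fischer~\cite{CEF} studied this possibility. They constructed infinitely many obstacles of girth four, again of unbounded degree. For \emph{subcubic} graphs, those of maximum degree at most three, they characterized the string graphs by means of contractions of matchings. They also found several small subcubic obstacles, and proved that every subcubic obstacle has girth less than~$30$. They left open whether the number of subcubic obstacles is finite or infinite. In this direction, they gave a partial proof that the Heawood graph is an obstacle, and they described an infinite induced-minor antichain of cubic toroidal graphs without deciding whether it yields further obstacles.

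\paragraph{Our contributions.}
We settle this question. For $n\ge 7$, let $H_n$ be the cycle $0,1,\dots,2n-1$ together with the chords $\{2j,2j+5\}$, where labels are taken modulo $2n$. These cubic graphs are known as \emph{generalized Heawood graphs}, and $H_7$ is the Heawood graph. Our results are the following.

\begin{itemize}
\item For every odd $n\ge 7$, the graph $H_n$ is an obstacle (Theorem~\ref{th:main}). Section~\ref{se:negative} shows that it is not a string graph, and Section~\ref{se:positive} shows that its proper induced minors are. Hence there are infinitely many subcubic obstacles. To our knowledge, no infinite family of obstacles was known for any bound on the degree, nor for any girth larger than four. The degree bound is optimal, since graphs of maximum degree two are string graphs. The case $n=7$ gives a complete proof for the Heawood graph.

\item The girth of every obstacle is bounded by an absolute constant; see Section~\ref{se:girth}. This extends the corresponding result of~\cite{CEF} from subcubic graphs to all graphs, although without an explicit constant. It follows by combining the counting argument of~\cite{CEF} with a theorem of Fox and Pach~\cite{FP}.
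\end{itemize}

\section{Basic Definitions and Tools}\label{se:basic}

Graphs are finite and simple unless they are called multigraphs. We use two standard facts about string representations. First, the intersection graph of connected sets, each a finite union of arcs, is a string graph, because each set can be traced by a curve. Second, every string graph has a representation in \emph{general position}: the strings are simple polygonal arcs, any two meet in finitely many points, all of these points are crossings, and no three strings share a point.

Let $\cP$ be a partition of $V(G)$ into \emph{parts} that induce connected subgraphs. The \emph{quotient} $G/\cP$ is the multigraph with one vertex for each part and one edge for each edge of $G$ between distinct parts. If the parts with more than one vertex are the edges of a matching $M$, we write $G/M$. In a planar embedding, the \emph{rotation} at a vertex is the cyclic order of its incident edges. Two disjoint sets of edges at a vertex \emph{alternate} if the rotation contains a subsequence $e,f,e',f'$ with $e,e'$ in the first set and $f,f'$ in the second.

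\subsection{Contractions and string representations}

\begin{theorem}[Chudnovsky, Eppstein, and Fischer~\cite{CEF}]\label{th:cef}
A subcubic graph $G$ is a string graph if and only if it has a matching $M$ such that $G/M$ is planar.
\end{theorem}

Contracting an edge of $H_n$ creates a vertex of degree four, and we will need a sufficient condition that allows parts of size three. For parts of size at most two, the next lemma is proved in~\cite{CEF}. The condition on parts of size three is a relaxed form of the $P_3$-constraint of Da Lozzo et al.~\cite{DDMMPR}, who contract a connected group of up to three crossing edges to one vertex and prescribe which of them alternate there. Since strings may cross repeatedly, only the requirement of non-alternation is needed here.

\begin{lemma}\label{le:represent}
Let $\cP$ be a partition of $V(G)$ in which every part induces a path on at most three vertices. Suppose that $G/\cP$ has a planar embedding in which, for every part inducing a path $x,z,y$, the edges that leave the part from $x$ do not alternate with those that leave it from $y$. Then $G$ is a string graph.
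\end{lemma}

\begin{proof}
Choose a \emph{contact point} in the interior of each edge of $G/\cP$. Thicken each vertex of $G/\cP$, together with its edges up to their contact points, into a closed disk. We can do this so that distinct disks meet only at contact points, and so that the contact points appear on the boundary of each disk in the order of the rotation.

For each vertex $v$ of $G$, draw a star $T_v$ in the disk of its part. The center of $T_v$ is an interior point of the disk, and its leaves are the contact points of the edges that leave the part from $v$. The star meets the boundary of the disk only at its leaves. For a part inducing a path $x,z,y$, the hypothesis gives a chord of the disk that separates the contact points of $x$ from those of $y$. Draw $T_x$ and $T_y$ on opposite sides of this chord, so that they are disjoint.

It remains to represent the edges within parts. For a part $\{x,y\}$, extend $T_x$ by an arc in the interior of the disk that reaches $T_y$. For a part inducing a path $x,z,y$, extend $T_z$ by two such arcs, reaching $T_x$ and $T_y$. Further intersections of $T_z$ with $T_x$ or $T_y$ are harmless, since $z$ is adjacent to both $x$ and $y$. The resulting sets are connected, and their intersection graph is $G$.
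\end{proof}

\subsection{Parity conditions}

Consider drawings in which no edge passes through a vertex and there are finitely many intersections away from the vertices, each a transversal crossing of two arcs. Self-crossings are allowed. In such a drawing, two vertex-disjoint cycles cross an even number of times. Also, in any such drawing of $K_{3,3}$, the total number of crossings between pairs of vertex-disjoint edges is odd~\cite{Kleitman,vK}. We translate these facts into conditions on cubic string graphs.

Let $G$ be a cubic graph. A \emph{link} of two vertex-disjoint cycles of $G$ is an edge with one end on each cycle. Let $K$ be a subgraph of $G$ that is a subdivision of $K_{3,3}$. It has six \emph{branch vertices}, joined by nine \emph{branch paths}. An edge $xy$ of $G$ is a \emph{link} of $K$ if either
\begin{itemize}
\item $x$ and $y$ are both branch vertices, in which case $xy$ is itself a branch path, or
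\item $x$ and $y$ are interior vertices of two vertex-disjoint branch paths, in which case $xy\notin E(K)$.
\end{itemize}

\begin{lemma}\label{le:parity}
Every cubic string graph $G$ has a set $X$ of edges that contains
\begin{enumerate}
\item[(i)] an even number of the links of each pair of vertex-disjoint cycles of $G$, and
\item[(ii)] an odd number of the links of each subdivision of $K_{3,3}$ in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{th:cef}, there is a matching $M$ such that $G/M$ is planar. Fix a planar embedding of $G/M$. Each edge $xy\in M$ becomes a vertex of degree four, with two edges from $x$ and two from $y$. Let $X$ consist of the edges of $M$ for which these two pairs alternate.

We obtain a drawing of $G$ by undoing each contraction inside a small disk. For $xy\in M\setminus X$, this needs no crossing. For $xy\in X$, draw the two other edges of $x$ as a chord of the disk through $x$, place $y$ on one side of this chord, and join it to $x$. One of the two other edges of $y$ reaches the boundary without a crossing, and the second crosses the chord once. Thus the drawing has exactly one crossing for each $xy\in X$, and no others. This crossing involves an edge $e\ne xy$ at $x$ and an edge $f\ne xy$ at $y$.

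For (i), let $Z$ and $Z'$ be vertex-disjoint cycles. If $e$ and $f$ lie one on each cycle, then $xy$ is a link. Conversely, if $xy$ is a link, then it belongs to neither cycle. Since $G$ is cubic, $e$ then lies on the cycle through $x$, and $f$ lies on the cycle through $y$. Hence the number of links in $X$ equals the number of crossings between $Z$ and $Z'$, which is even.

For (ii), let $K$ be a subdivision of $K_{3,3}$. We claim that $e$ and $f$ lie on vertex-disjoint branch paths if and only if $xy$ is a link of $K$. There are three cases.

\emph{Case 1: $xy\notin E(K)$.} If $x$ or $y$ is not in $K$, then both statements are false. Otherwise $x$ and $y$ have degree two in $K$. Then $e$ lies on the branch path through $x$, and $f$ lies on the branch path through $y$. These paths are vertex-disjoint exactly when $xy$ is a link.

\emph{Case 2: $xy$ lies on a branch path $P$ with at least two edges.} Then $xy$ is not a link. One of its ends, say $x$, is interior to $P$. If both $e$ and $f$ belong to $K$, then $e$ lies on $P$, and the branch path of $f$ contains the vertex $y$ of $P$. So the two paths are not vertex-disjoint.

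\emph{Case 3: $xy$ is a branch path.} Then $xy$ is a link, and $x$ and $y$ are on opposite sides of $K_{3,3}$. The edge $e$ starts a branch path from $x$ to a branch vertex $y'\ne y$ on the side of $y$. The edge $f$ starts one from $y$ to a branch vertex $x'\ne x$ on the side of $x$. These two paths are vertex-disjoint.

By the claim, the number of links of $K$ in $X$ equals the number of crossings between vertex-disjoint edges in a drawing of $K_{3,3}$, which is odd.
\end{proof}

\subsection{Generalized Heawood graphs}

Let $n\ge 7$. The vertex set of $H_n$ is $\mathbb Z_{2n}$, and its edges are of three \emph{types}:
\[
A:\ \{2j,2j+1\},\qquad B:\ \{2j+1,2j+2\},\qquad C:\ \{2j,2j+5\}\qquad (j\in\mathbb Z_n).
\]
Thus an even vertex $i$ has the neighbors $i-1,i+1,i+5$, and an odd vertex $i$ has the neighbors $i-1,i+1,i-5$.

The $n$ \emph{shifts} $i\mapsto i+2j$ are automorphisms that preserve types. For any two edges of the same type, exactly one shift maps the first to the second. The map $i\mapsto 1-i$ is an automorphism that exchanges the even and odd vertices, so $H_n$ is vertex-transitive.

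The graph $H_n$ is bipartite. The differences $\pm2,\pm4,\pm6$ between elements of $\{-1,1,5\}$ are distinct modulo $2n$, so no two even vertices have two common neighbors. As $(0,1,2,3,4,5)$ is a cycle, the girth is six. Finally, the sets $\{0,1,3\}\cup\{i,\dots,i+5\}$, for $i=0,\dots,2n-6$, form a path decomposition, so the pathwidth is at most eight.

\section{Non-Representability of $H_n$ for Odd $n$}\label{se:negative}

We now prove that $H_n$ is not a string graph when $n\ge 7$ is odd; see Theorem~\ref{th:nonstring}. We exhibit a pair of disjoint cycles and a subdivision of $K_{3,3}$ whose numbers of links of each type have the same parity. Summed over all shifts, the two conditions of Lemma~\ref{le:parity} then contradict each other. To treat the smallest case together with the others, put $\delta=1$ if $n=7$, and $\delta=0$ if $n\ge 9$.

\begin{lemma}\label{le:hexagons}
For odd $n\ge 7$, the graph $H_n$ contains two vertex-disjoint cycles with no link of type $A$, one link of type $B$, and $2+\delta$ links of type $C$.
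\end{lemma}

\begin{proof}
Take the cycles $Z=(0,1,2,3,4,5)$ and $Z'=(6,7,8,9,10,11)$. The edges that leave $Z$ are
\[
\{5,6\},\quad \{2,7\},\quad \{4,9\},\quad \{0,2n-1\},\quad \{3,2n-2\},\quad \{1,2n-4\}.
\]
The first three are links, of types $B$, $C$, and $C$. The next two are not links, since $2n-2\ge 12$. The last one has type $C$, and it is a link exactly when $n=7$.
\end{proof}

\begin{lemma}\label{le:k33}
For odd $n\ge 7$, the graph $H_n$ contains a subdivision of $K_{3,3}$ with no link of type $A$, $n-2$ links of type $B$, and $\delta$ links of type $C$.
\end{lemma}

\begin{proof}
Since $n$ is odd, the numbers $4t$, for $t\in\mathbb Z_n$, are exactly the even residues modulo $2n$. We can therefore rename the vertices as
\[
x_{2t}=4t+1,\qquad x_{2t+1}=4t,
\]
with indices modulo $2n$. The edge $x_{2t}x_{2t+1}$ has type $A$, and the edge $x_{2t+1}x_{2t+2}=\{4t,4t+5\}$ has type $C$. So the edges of types $A$ and $C$ form the Hamiltonian cycle $F=(x_0,x_1,\dots,x_{2n-1})$. The edges of type $B$ are the edges $\{4t+1,4t+2\}$. As $4t+2\equiv 4\bigl(t+\frac{n+1}{2}\bigr)\pmod{2n}$, they are the edges $x_{2t}x_{2t+n+2}$.

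Let $K$ consist of $F$ and the three edges $x_0x_{n+2}$, $x_2x_{n+4}$, and $x_4x_{n+6}$. The ends of these edges divide $F$ into the six paths
\begin{align*}
I_1&=x_0x_1x_2, & I_2&=x_2x_3x_4, & I_3&=x_4\dots x_{n+2},\\
I_4&=x_{n+2}x_{n+3}x_{n+4}, & I_5&=x_{n+4}x_{n+5}x_{n+6}, & I_6&=x_{n+6}\dots x_{2n},
\end{align*}
where $x_{2n}=x_0$. The three edges join opposite division points, so $K$ is a subdivision of $K_{3,3}$.

An edge of $F$ is a link only if it forms an entire branch path. This happens only for $I_6$ when $n=7$, and the edge $x_{13}x_0$ has type $C$. This gives the counts for types $A$ and $C$.

Now consider type $B$. The three edges of this type in $K$ are links. The edges of type $B$ at the interior vertices of $I_1$, $I_2$, $I_4$, and $I_5$ are, respectively,
\[
x_1x_{n-1},\qquad x_3x_{n+1},\qquad x_{n+3}x_5,\qquad x_{n+5}x_7 .
\]
In each case the second end is interior to $I_3$. The paths $I_1$ and $I_5$ are vertex-disjoint from $I_3$, while $I_2$ and $I_4$ are not. So exactly two of these four edges are links.

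The ends of the remaining $n-7$ edges of type $B$ are interior vertices of $I_3$ or $I_6$. The indices of two interior vertices of the same path differ by at most $n-4$, whereas the indices of the ends of an edge of type $B$ differ by $n-2$ or $n+2$. Hence each of these edges joins $I_3$ to $I_6$, and it is a link because these two paths are vertex-disjoint. The number of links of type $B$ is therefore $3+2+(n-7)=n-2$.
\end{proof}

\begin{theorem}\label{th:nonstring}
For every odd $n\ge 7$, the graph $H_n$ is not a string graph.
\end{theorem}

\begin{proof}
Suppose that it is, and let $X$ be given by Lemma~\ref{le:parity}. Let $b$ and $c$ be the numbers of edges of types $B$ and $C$ in $X$. Among the $n$ shifts of a fixed edge of type $B$, exactly $b$ belong to $X$. Likewise, exactly $c$ of the shifts of a fixed edge of type $C$ belong to $X$.

Apply Lemma~\ref{le:parity}(i) to all $n$ shifts of the pair of cycles in Lemma~\ref{le:hexagons}, and add up the results. This gives
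\[
b+(2+\delta)c\equiv 0\pmod 2 .
\]
Applying Lemma~\ref{le:parity}(ii) to all $n$ shifts of the subdivision in Lemma~\ref{le:k33} gives
\[
(n-2)b+\delta c\equiv n\pmod 2 .
\]
Since $n$ is odd, the first congruence says that $b+\delta c$ is even, and the second says that it is odd. This is a contradiction.
\end{proof}

\section{String Representations of the Proper Induced Minors}\label{se:positive}

We next show that $H_n$ is a minimal non-string graph; see Theorem~\ref{th:main}. By symmetry, it suffices to consider the deletion of one vertex and the contraction of one edge of each type. In all four cases we start from the partition of $H_n$ into its edges of type $A$. For odd $n$, the quotient by this partition is a triangulated M\"obius strip. We change the partition on at most eight vertices so that the strip closes up into an annulus, and then apply Lemma~\ref{le:represent}.

Write $w_j=\{2j,2j+1\}$. The edges of type $B$ join $w_j$ to $w_{j+1}$, and those of type $C$ join $w_j$ to $w_{j+2}$.

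We describe the planar quotients as follows. An \emph{annular ladder} is a multigraph consisting of two disjoint directed cycles, the \emph{rails}, and some edges between them, the \emph{rungs}. A rail may consist of two parallel edges. The rungs are listed in a cyclic order along which their ends advance once around each rail; consecutive rungs may share an end. An annular ladder is planar: draw the rails as concentric circles and the rungs, in order, between them. Any two consecutive rungs then lie on a common face.

\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={draw,rounded corners,fill=white,inner sep=2.5pt,font=\small}]
\begin{scope}
\draw[thick] (-0.9,1.8)--(5.3,1.8) (-0.9,0)--(5.3,0);
\node[v] (a) at (0,1.8) {$w_{n-2}$};
\node[v] (s) at (2.3,1.8) {$S$};
\node[v] (b) at (4.6,1.8) {$w_3$};
\node[v] (c) at (0.9,0) {$w_{n-1}$};
\node[v] (t) at (2.3,0) {$T$};
\node[v] (d) at (3.7,0) {$w_2$};
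\draw (a)--(c) (c)--(s) (s)--(t) (s)--(d) (d)--(b);
\node at (2.2,-0.7) {(a)};
\end{scope}
\begin{scope}[xshift=7.6cm]
\draw[thick] (-0.9,1.8)--(5.3,1.8) (-0.9,0)--(5.3,0);
\node[v] (a2) at (0.2,1.8) {$w_{n-2}$};
\node[v] (p2) at (2.9,1.8) {$P$};
\node[v] (b2) at (4.1,1.8) {$w_3$};
\node[v] (c2) at (-0.1,0) {$w_{n-3}$};
\node[v] (r2) at (2.9,0) {$R$};
\node[v] (d2) at (4.6,0) {$w_4$};
\node[v] (q2) at (1.5,0.95) {$Q$};
\draw (a2)--(c2) (p2)--(r2) (b2)--(r2) (b2)--(d2) (q2)--(a2) (q2)--(p2);
\draw (q2) to[bend left=15] (r2);
\draw (q2) to[bend right=15] (r2);
\node at (2.2,-0.7) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The modified portions of the quotients in (a) Lemma~\ref{le:AB} and (b) Lemma~\ref{le:C}. The upper rail closes up through the parts $w_j$ with odd $j$, and the lower rail through those with even $j$.}
\label{fi:ladders}
\end{figure}

\begin{lemma}\label{le:AB}
Let $n\ge 7$ be odd. Contracting an edge of type $A$ or $B$ in $H_n$ yields a string graph, and so does deleting a vertex.
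\end{lemma}

\begin{proof}
Partition $V(H_n)$ into
\[
S=\{0,1,2\},\qquad T=\{3\},\qquad w_2,w_3,\dots,w_{n-1}.
\]
The edges of the quotient that are incident to $S$ or $T$ are the following.
\[
\begin{array}{c|ccccccc}
\text{edge} & \{1,-4\} & \{2,7\} & \{3,-2\} & \{3,4\} & \{0,-1\} & \{2,3\} & \{0,5\}\\ \hline
\text{joins} & S,w_{n-2} & S,w_3 & T,w_{n-1} & T,w_2 & S,w_{n-1} & S,T & S,w_2
\end{array}
\]
The quotient is therefore an annular ladder; see Figure~\ref{fi:ladders}(a). Its rails are
\[
(w_3,w_5,\dots,w_{n-2},S)\qquad\text{and}\qquad (w_2,w_4,\dots,w_{n-1},T).
\]
Its rungs, in cyclic order, are the edges of the path $w_2w_3\dots w_{n-1}$, followed by $Sw_{n-1}$, $ST$, and $Sw_2$. In particular, the quotient is planar.

By applying a shift, we may assume that the contracted edge is $\{0,1\}$ or $\{1,2\}$. After the contraction, $S$ consists of two adjacent vertices, and the quotient is unchanged. All parts now have at most two vertices, so Lemma~\ref{le:represent} applies.

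By vertex-transitivity, we may assume that the deleted vertex is $3$. Partition $H_n-3$ into $\{0,1\}$, $\{2\}$, and $w_2,\dots,w_{n-1}$. The only neighbors of $2$ are now $1$ and $7$. Hence the quotient is obtained from the annular ladder above by deleting $T$ and subdividing the edge $Sw_3$. It is planar, and Lemma~\ref{le:represent} applies again.
\end{proof}

The remaining case uses a part of size three.

\begin{lemma}\label{le:C}
Let $n\ge 7$ be odd. Contracting an edge of type $C$ in $H_n$ yields a string graph.
\end{lemma}

\begin{proof}
We may assume that the edge is $\{0,5\}$. Partition $V(H_n)$ into
\[
P=\{1,2\},\qquad Q=\{-2,3\},\qquad R=\{-1,0,5,4\},\qquad w_3,w_4,\dots,w_{n-2}.
\]
The sets $P$ and $Q$ are edges of $H_n$, and $R$ induces the path $-1,0,5,4$. After $\{0,5\}$ is contracted to a vertex $z$, the part $R$ induces the path $-1,z,4$, and the quotient is unchanged. The edges of the quotient that are incident to $P$, $Q$, or $R$ are the following.
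\[
\begin{array}{c|cccccc}
\text{edge} & \{1,-4\} & \{2,7\} & \{-1,-6\} & \{4,9\} & \{1,0\} & \{6,5\}\\ \hline
\text{joins} & P,w_{n-2} & P,w_3 & R,w_{n-3} & R,w_4 & P,R & w_3,R
\end{array}
\]
\[
\begin{array}{c|cccc}
\text{edge} & \{-2,-3\} & \{3,2\} & \{3,4\} & \{-2,-1\}\\ \hline
\text{joins} & Q,w_{n-2} & Q,P & Q,R & Q,R
\end{array}
\]
Without $Q$, the quotient is an annular ladder; see Figure~\ref{fi:ladders}(b). Its rails are
\[
(w_3,w_5,\dots,w_{n-2},P)\qquad\text{and}\qquad (w_4,w_6,\dots,w_{n-3},R).
\]
For $n=7$, the second rail consists of two parallel edges between $w_4$ and $R$. The rungs, in cyclic order, are the edges of the path $w_3w_4\dots w_{n-2}$, followed by $PR$ and $w_3R$.

The consecutive rungs $w_{n-3}w_{n-2}$ and $PR$, together with the rail edges $\{1,-4\}$ and $\{-1,-6\}$, bound a quadrilateral face. All neighbors of $Q$ lie on this face, so we can insert $Q$ and its four edges into it without crossings. Order the two parallel edges from $Q$ to $R$ so that $\{-2,-1\}$ is next to $\{-1,-6\}$. The rotation at $R$ is then
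\[
\{-1,-6\},\quad \{-1,-2\},\quad \{4,3\},\quad \{0,1\},\quad \{5,6\},\quad \{4,9\}.
\]
The two edges that leave $R$ from $-1$ are consecutive, so they do not alternate with those that leave $R$ from $4$. Lemma~\ref{le:represent} now gives a string representation.
\end{proof}

We can now state the main result.

\begin{theorem}\label{th:main}
For every odd $n\ge 7$, the graph $H_n$ is an obstacle. In particular, there are infinitely many cubic bipartite obstacles of girth six.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:nonstring}, $H_n$ is not a string graph. Every proper induced minor of $H_n$ is an induced minor of a graph obtained from $H_n$ by one vertex deletion or one edge contraction. These graphs are string graphs by Lemmas~\ref{le:AB} and~\ref{le:C}, and hence so are their induced minors. The other properties of $H_n$ were verified in Section~\ref{se:basic}.
\end{proof}

The assumption that $n$ is odd is necessary. For even $n$, the quotient by the parts $w_0,\dots,w_{n-1}$ is already an annular ladder, so $H_n$ is a string graph.

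\begin{corollary}
No finite set of non-string graphs contains an induced minor of every cubic non-string graph. This remains true if only cubic bipartite graphs of girth six and pathwidth at most eight are considered.
\end{corollary}

\begin{proof}
For odd $n\ge 7$, the graph $H_n$ has all these properties, and its only non-string induced minor is $H_n$ itself. The set would have to contain all of these graphs.
\end{proof}

\section{A Girth Bound for Obstacles of Arbitrary Degree}\label{se:girth}

Theorem~\ref{th:main} raises the girth attained by an infinite family of obstacles from four to six. We show that this cannot continue indefinitely. The proof follows the counting argument for subcubic obstacles in~\cite{CEF}, with the following theorem in place of Euler's formula.

\begin{theorem}[Fox and Pach~\cite{FP}]\label{th:fp}
For every $\varepsilon>0$ there is an integer $g(\varepsilon)$ such that every string graph with $N$ vertices and girth at least $g(\varepsilon)$ has at most $(1+\varepsilon)N$ edges.
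\end{theorem}

\begin{lemma}\label{le:dense}
An obstacle with $N$ vertices and girth at least five has at least $6N/5$ edges.
\end{lemma}

\begin{proof}
Let $G$ be such an obstacle. It has no vertex $v$ of degree at most one, since a representation of $G-v$ in general position could be extended by a short string for $v$.

Suppose that two adjacent vertices $x$ and $y$ both have degree two. Their other neighbors $x'$ and $y'$ are distinct and non-adjacent, because the girth is at least five. Contract $xy$ to a vertex $z$, and take a representation of the resulting graph in general position. The string of $z$ meets only the strings of $x'$ and $y'$, and it has a subarc that crosses each of them exactly once. Cut this subarc, between the two crossings, into two arcs with a common endpoint. Using these arcs as the strings of $x$ and $y$ gives a representation of $G$, a contradiction.

Thus every edge has one end of degree at least three and another of degree at least two. It follows that
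\[
N=\sum_{xy\in E(G)}\Bigl(\frac1{\deg x}+\frac1{\deg y}\Bigr)\le\frac56\,|E(G)|. \qedhere
\]
\end{proof}

\begin{theorem}\label{th:girth}
There is a constant $g_0$ such that every obstacle has girth less than $g_0$.
\end{theorem}

\begin{proof}
Let $g_0=\max\{14,g(1/10)\}$, and suppose that an obstacle $G$ with $N$ vertices and $m$ edges has girth at least $g_0$. By Lemma~\ref{le:dense}, $m\ge 6N/5$. In particular, $G$ contains a cycle, so $N\ge 14$. Delete a vertex of minimum degree. This degree is at most $2m/N$, so the remaining string graph has at least $m(1-2/N)\ge 6(N-2)/5$ edges. By Theorem~\ref{th:fp}, it has at most $11(N-1)/10$ edges. The two bounds give $N\le 13$, a contradiction.
\end{proof}

\section{Conclusions and Open Problems}

We showed that string graphs have infinitely many obstacles already among cubic graphs of girth six, and that no obstacle has very large girth.

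Several questions remain. What is the largest girth attained by infinitely many obstacles? By Theorems~\ref{th:main} and~\ref{th:girth}, this number exists and is at least six. Our family has at most one member of each order, and it would be interesting to know whether the number of subcubic obstacles with at most $N$ vertices grows exponentially in $N$. Finally, the graphs $H_n$ have bounded pathwidth. Are there subcubic obstacles of arbitrarily large treewidth?

\begin{thebibliography}{99}

\bibitem{CEF}
M.~Chudnovsky, D.~Eppstein, and D.~Fischer.
String graph obstacles of high girth and of bounded degree.
arXiv:2509.00278. Conference version in \emph{Graph Drawing and Network Visualization (GD 2025)}, LIPIcs 357, Article 22.

\bibitem{DDMMPR}
G.~Da~Lozzo, W.~Didimo, F.~Montecchiani, M.~M\"unch, M.~Patrignani, and I.~Rutter.
Simple realizability of abstract topological graphs.
arXiv:2409.20108, 2024.

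\bibitem{EET}
G.~Ehrlich, S.~Even, and R.~E. Tarjan.
Intersection graphs of curves in the plane.
\emph{J. Combin. Theory Ser. B}, 21:8--20, 1976.

\bibitem{FP}
J.~Fox and J.~Pach.
A separator theorem for string graphs and its applications.
\emph{Combin. Probab. Comput.}, 19:371--390, 2010.

\bibitem{Kleitman}
D.~J. Kleitman.
A note on the parity of the number of crossings of a graph.
\emph{J. Combin. Theory Ser. B}, 21:88--89, 1976.

\bibitem{Kra1}
J.~Kratochv\'il.
String graphs. I. The number of critical nonstring graphs is infinite.
\emph{J. Combin. Theory Ser. B}, 52:53--66, 1991.

\bibitem{Kra2}
J.~Kratochv\'il.
String graphs. II. Recognizing string graphs is NP-hard.
\emph{J. Combin. Theory Ser. B}, 52:67--78, 1991.

\bibitem{KGK}
J.~Kratochv\'il, M.~Goljan, and P.~Ku\v{c}era.
\emph{String Graphs}. Academia, Prague, 1986.

\bibitem{SSS}
M.~Schaefer, E.~Sedgwick, and D.~\v{S}tefankovi\v{c}.
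Recognizing string graphs in NP.
\emph{J. Comput. System Sci.}, 67:365--380, 2003.

\bibitem{Sinden}
F.~W. Sinden.
Topology of thin film RC circuits.
\emph{Bell System Tech. J.}, 45:1639--1662, 1966.

\bibitem{vK}
E.~R. van Kampen.
Komplexe in euklidischen R\"aumen.
\emph{Abh. Math. Sem. Univ. Hamburg}, 9:72--78, 1933.

\end{thebibliography}
\end{document}
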